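# The Green correspondence for supergroups from a mean value identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entova-Aizenbud, Serganova and Sherman proved that, for a proper pair $K\subset G$ of quasireductive supergroups, restriction induces a full functor between the semisimplified representation categories. We give a half-page proof from the definitions: every $K$-morphism between $G$-modules equals its average over $G/K$, up to a negligible morphism. The proof also gives a necessary and sufficient condition for fullness. We use it to extend the correspondence to Sylow normalizers in all quasireductive supergroups, including the previously excluded queer supergroups.

## 1. Introduction

### Definitions

Supergroups are affine algebraic over $\mathbb C$, and subgroups are closed. We write $G_0$ for the underlying algebraic group of $G$, $G^\circ$ for its identity component, and $\mathfrak g$ for its Lie superalgebra. We call $G$ *quasireductive* if $G_0^\circ$ is reductive.

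Let $\operatorname{Rep}G$ be the category of finite-dimensional $G$-modules and even morphisms. A morphism $f:M\to N$ is *negligible* if $\operatorname{str}(uf)=0$ for all morphisms $u:N\to M$. The *semisimplification* $\overline{\operatorname{Rep}G}$ is the quotient by the tensor ideal of negligible morphisms.

For a subgroup $K\subset G$, put
$$
A=\operatorname{Ind}_K^G\mathbb C=\{\varphi\in\mathbb C[G]:\varphi(gk)=\varphi(g)\text{ for }k\in K\},
\qquad (h\varphi)(g)=\varphi(h^{-1}g).
$$
Here and in Section 2, group elements are points with values in an arbitrary supercommutative algebra.

A quasireductive subgroup $K$ of a quasireductive supergroup $G$ is *splitting* if there is a $G$-morphism
$$
\textstyle\int:A\to\mathbb C\qquad\text{with}\qquad\int1=1.
$$
A minimal splitting subgroup is a *Sylow subgroup*. The pair $(G,K)$ is *proper* if $K$ is splitting and there is an $x\in\mathfrak k_{\bar1}$, with $[x,x]$ semisimple, such that
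$$
DS_xA=\ker x/(\ker x\cap xA)\cong\mathbb C.
$$

### Previous work

The main theorem of [ESS] is the following.

**Theorem 1** ([ESS, Theorems 2.5 and 2.12]). *Let $(G,K)$ be a proper pair. Then restriction descends to a tensor functor*
$$
F:\overline{\operatorname{Rep}G}\longrightarrow\overline{\operatorname{Rep}K},
$$
*and $F$ is full and faithful.*

Its model is Green's correspondence for finite groups, in the form given by Etingof and Ostrik [EO, §4]. By work of Serganova, Sherman and Vaintrob [SSV], it applies to the normalizer of a Sylow subgroup, provided that $\mathfrak g/Z(\mathfrak g)$ has no ideal $\mathfrak{psq}(n)$ with $n\ge3$.

The only earlier proof I know is that of [ESS]. It first constructs $F$ by averaging (Proposition 2.3). It then proves fullness through three lemmas and two propositions about induced modules and their summands (2.7–2.11). That argument uses Fitting's lemma, the monoidality of $DS_x$, and the classification of simple objects in a semisimplification.

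### What is new

Section 2 proves Theorem 1 using none of these tools and no quoted results. A single trace identity gives both the existence and the fullness of $F$, with an explicit preimage for each morphism. The averaging map is the classical relative trace, which [ESS] also use to construct $F$. The new observation is that averaging inverts restriction modulo negligible morphisms.

Section 3 shows that the scalar identity behind this proof is equivalent to fullness. Section 4 combines it with known Sylow theory to remove the exception in type $Q$.

**Theorem 2.** *Restriction induces a fully faithful functor $\overline{\operatorname{Rep}G}\to\overline{\operatorname{Rep}K}$ in each of the following cases.*

1. *$G$ is any quasireductive supergroup and $K$ is the normalizer of a Sylow subgroup.*
2. *$G=Q(n)$ with $n\ge3$, and $K$ is any splitting subgroup.*

Sections 3 and 4 are not needed for Theorem 1. We do not treat the separate results on defect one and on blocks in [ESS, §§3–4].

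## 2. Proof of Theorem 1

**Step 1: a mean value identity.** We claim that
$$
\textstyle\int\varphi=\varphi(1)\qquad\text{for all }\varphi\in A^K.
\tag{MV}
$$
Integration and evaluation at $1$ are both $K$-morphisms $A\to\mathbb C$, so both vanish on $xA$. Both send the constant function $1$ to $1$. In particular $1\notin xA$, so its class spans $DS_xA$. If $\varphi\in A^K$, then $x\varphi=0$, and hence $\varphi=c+x\psi$ with $c\in\mathbb C$ and $\psi\in A$. Both sides of (MV) equal $c$.

**Step 2: a trace identity.** Let $M,N\in\operatorname{Rep}G$, and let $f:M\to N$ be a $K$-morphism. The function $\Phi(g)=gfg^{-1}$ satisfies
$$
\Phi(gk)=\Phi(g),\qquad h\,\Phi(h^{-1}g)\,h^{-1}=\Phi(g)
\qquad(k\in K,\ h\in G).
$$
It is therefore an even $G$-invariant element of $A\otimes\operatorname{Hom}_{\mathbb C}(M,N)$. Its average
$$
f^\natural=\textstyle(\int\otimes\operatorname{id})\,\Phi
$$
is thus a $G$-morphism $M\to N$.

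Let $u:N\to M$ be any $K$-morphism, and define $\varphi\in A$ by $\varphi(g)=\operatorname{str}(u\,gfg^{-1})$. This function is $K$-invariant, since
$$
\varphi(kg)=\operatorname{str}(k^{-1}uk\,gfg^{-1})=\varphi(g).
$$
By linearity and (MV),
$$
\operatorname{str}(uf^\natural)=\textstyle\int\varphi=\varphi(1)=\operatorname{str}(uf).
\tag{T}
$$

**Step 3: conclusion.** Suppose $u$ is a negligible $G$-morphism. Then (T) gives $\operatorname{str}(uf)=\operatorname{str}(uf^\natural)=0$ for every $K$-morphism $f$. So $u$ is negligible over $K$, and restriction descends to a tensor functor $F$.

A $G$-morphism that is negligible over $K$ is negligible over $G$ by definition, so $F$ is faithful.

Finally, (T) says that $f-f^\natural$ is negligible over $K$ for every $K$-morphism $f:M\to N$. Hence $[f]=F[f^\natural]$, and $F$ is full. $\square$

The proof used neither quasireductivity nor the semisimplicity of $[x,x]$.

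Step 1 is the analogue of a familiar count. A Sylow $p$-subgroup $P$ of a finite group $G$ has exactly one fixed point on $G/N_G(P)$. In characteristic $p$, the sum of a $P$-invariant function on this set is therefore its value at that point.

## 3. The exact criterion and the correspondence of modules

**Proposition 3.** *Let $K\subset G$ be splitting. Restriction descends to a full functor $F$ if and only if (MV) holds. In that case $F$ is also faithful.*

*Proof.* Steps 2 and 3 use only (MV). This proves sufficiency and faithfulness.

Conversely, suppose $F$ is full and let $\varphi\in A^K$. Both sides of (MV) vanish on odd functions, so assume $\varphi$ is even. Choose a finite-dimensional $G$-submodule $V\subset A$ containing $\varphi$, and regard $\varphi$ as a $K$-morphism $\mathbb C\to V$. By fullness, $\varphi-c$ is negligible over $K$ for some $c\in V^G\subset A^G=\mathbb C$. Every $K$-morphism $V\to\mathbb C$ then kills $\varphi-c$. Hence $\int\varphi=c=\varphi(1)$. $\square$

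The statement about modules, from which [ESS] deduce fullness, now follows from it.

**Corollary 4.** *Assume (MV), and let $M$ be an indecomposable $G$-module of nonzero superdimension. In a decomposition of $\operatorname{Res}_KM$ into indecomposables, exactly one summand has nonzero superdimension. This summand determines $M$ up to isomorphism among such modules.*

*Proof.* We use the standard description of a semisimplification [EO, §2]. It is semisimple, indecomposables of superdimension zero become zero, and the remaining indecomposables correspond bijectively to the simple objects, up to isomorphism.

Since $F$ is fully faithful, $\operatorname{End}(FM)=\mathbb C$, so $FM$ is simple. This is the first assertion. The second holds because a fully faithful functor is injective on isomorphism classes. $\square$

## 4. Removing the exception in type $Q$

### 4.1. Quoted facts

The proof of Theorem 2 uses the following known results. The groups $G,H,K$ in them are quasireductive.

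* **(F1)** The quotient $G/K$ is a smooth affine supervariety with coordinate ring $A$ and underlying variety $G_0/K_0$. Its tangent space at $gK$ is $\mathfrak g/\operatorname{Ad}(g)\mathfrak k$. See [MT] and [SSV, §3.1].

* **(F2)** If $K$ is splitting, then every $x\in\mathfrak g_{\bar1}$ with $[x,x]$ semisimple has a $G_0$-conjugate in $\mathfrak k$ [SS1, Theorem 2.15].

* **(F3)** For $K\subset H\subset G$, the group $K$ is splitting in $G$ if and only if $K$ is splitting in $H$ and $H$ is splitting in $G$. The image of a splitting subgroup in a quotient group is splitting. See [SS1, §2] and [SSV, §6].

* **(F4)** Sylow subgroups are connected, are conjugate under $G_0$, and have quasireductive normalizers. The Lie superalgebra of a Sylow subgroup is a central extension of the product of a Takiff superalgebra and an odd abelian one. See [SSV, Theorems 1.1, 1.2, 1.4, 1.5 and §9]. In particular, it has a subnormal series with abelian or purely even factors, so it has no subquotient $\mathfrak{psq}(n)$ with $n\ge3$.

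* **(F5)** If $S$ is a Sylow subgroup and $\mathfrak g/Z(\mathfrak g)$ has no ideal $\mathfrak{psq}(n)$ with $n\ge3$, then $(G,N_G(S))$ is proper. This is [SSV, Theorem 9.14 and the table in §9.3], in the form recorded in [ESS, Proposition 2.13].

### 4.2. Odd vector fields with simple zeros

The next lemma is a special case of the localization theorem of Serganova and Sherman [SS2]. We include a proof, using the filtration from [SS1, Lemma 2.14].

A point $p$ is a *zero* of an odd vector field $x$ if $(x\psi)(p)=0$ for all functions $\psi$.

**Lemma 5.** *Let $X=\operatorname{Spec}A$ be a smooth affine supervariety, and let $x$ be an odd vector field with $x^2$ diagonalizable on $A$. Suppose that $x$ has a finite zero set $\Sigma$ and acts invertibly on $T_pX$ for each $p\in\Sigma$. If $x\varphi=0$ and $\varphi$ vanishes on $\Sigma$, then $\varphi\in xA$.*

*Proof.* Let $J$ be the ideal generated by the odd functions. It is nilpotent, and $xJ^k\subset J^{k-1}$. On
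$$
\operatorname{gr}_JA=\textstyle\bigwedge_{A/J}(J/J^2),
$$
the field $x$ induces the Koszul differential $\delta$ of the map $\gamma:J/J^2\to A/J$, $\xi\mapsto x\xi$.

Away from $\Sigma$, the map $\gamma$ is onto. At $p\in\Sigma$, it sends a local basis of $J/J^2$ to local coordinates on $X_0$, by the invertibility hypothesis. Thus the Koszul complex is a resolution of the ring of functions on the finite set $\Sigma$. The diagonalizable operator $x^2$ preserves the filtration and commutes with $\delta$, so passing to its kernel preserves exactness.

Suppose that $\varphi\in J^k$ satisfies the hypotheses. Then $x^2\varphi=0$. By exactness, the class of $\varphi$ in $J^k/J^{k+1}$ equals $\delta[\psi]$ for some $\psi\in J^{k+1}$ with $x^2\psi=0$. For $k=0$ this uses the vanishing on $\Sigma$. Now $\varphi-x\psi$ lies in $J^{k+1}$ and again satisfies the hypotheses. Iterating from $k=0$ proves the lemma, since $J$ is nilpotent. $\square$

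### 4.3. Queer supergroups

The even part of $\mathfrak q(n)$ is $\mathfrak{gl}(n)$. Its odd part is a second copy $\{\hat a:a\in\mathfrak{gl}(n)\}$, with
$$
[a,\hat b]=\widehat{[a,b]},\qquad[\hat a,\hat b]=ab+ba.
$$
The subgroup $SQ(n)\subset Q(n)$ has even part $GL(n)$, and the odd part of its Lie superalgebra is $\{\hat a:\operatorname{tr}a=0\}$. Dividing by the even scalars gives $PSQ(n)\subset PQ(n)$. For $n\ge3$, the superalgebra $\mathfrak{psq}(n)$ is simple, and its superalgebra of derivations is $\mathfrak{pq}(n)$ [K, §§2.1, 5.1].

**Proposition 6.** *Suppose that*
$$
\prod_iSQ(n_i)\subset G\subset\prod_iQ(n_i),\qquad n_i\ge3.
$$
*Then every splitting subgroup $K\subset G$ contains a maximal torus of $G_0$ and satisfies (MV).*

*Proof.* Let $T$ be the diagonal torus of $G_0=\prod GL(n_i)$ and $W$ its Weyl group. Let $\mathfrak a\subset\mathfrak g_{\bar1}$ be the $W$-stable subspace of elements $\hat a$ with $a$ diagonal.

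Call $\hat a\in\mathfrak a$ *generic* if the squares $a_j^2$ of its diagonal entries are linearly independent over $\mathbb Q$. The quadratic forms $a_j^2$ on $\mathfrak a$ are linearly independent. Indeed, testing a relation $\sum c_ja_j^2=0$ on $a=E_{jj}-E_{kk}$ gives $c_j+c_k=0$ for distinct $j,k$ in the same block, and each block has size at least three. So the nongeneric elements lie in countably many hypersurfaces, and the generic ones are Zariski dense.

*(a) After conjugating $K$, we have $T\subset K_0$ and $\mathfrak a\subset\mathfrak k$.*

If $\hat a$ is generic, no proper closed subgroup of $T$ has $\frac12[\hat a,\hat a]=a^2$ in its Lie algebra. Hence, for $g\in G_0$, the condition $\hat a\in\operatorname{Ad}(g)\mathfrak k$ implies $T\subset gK_0g^{-1}$. By (F2), we may therefore conjugate $K$ so that $T\subset K_0$. Conjugacy of maximal tori in $K_0$ then gives
$$
\hat a\text{ generic},\quad \hat a\in\operatorname{Ad}(g)\mathfrak k
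\quad\Longrightarrow\quad g\in N_{G_0}(T)K_0.
\tag{1}
$$
By (F2) and (1), every generic element lies in one of the finitely many subspaces $w(\mathfrak k\cap\mathfrak a)$, $w\in W$. By density, $\mathfrak a\subset\mathfrak k$.

*(b) Every $\varphi\in A^K$ is constant on $\Sigma=\{wK:w\in W\}$.*

Take distinct indices $j,k$ in the same block, and let $L\cong SL(2)$ be the corresponding subgroup of $G_0$. Since the block has size at least three, there is $\hat b\in\mathfrak a$ with $b_j=b_k=1$. The group $L$ centralizes $\hat b$, and $w^{-1}\hat b\in\mathfrak a\subset\mathfrak k$. So every point $p$ of the orbit $L\cdot wK$ is a zero of $\hat b$.

For $y\in\operatorname{Lie}L$, we have $\hat y\in\mathfrak g$ and $[\hat b,\hat y]=2y$. Hence
$$
2(y\varphi)(p)=(\hat b\,\hat y\varphi)(p)+(\hat y\,\hat b\varphi)(p)=0.
$$
The first term vanishes because $p$ is a zero of $\hat b$, and the second because $\hat b\varphi=0$. Thus $\varphi$ is constant on the connected orbit $L\cdot wK$, which contains $(j\,k)wK$. These transpositions generate $W$, so (b) follows.

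*(c) The identity (MV) holds.*

Fix a generic $x\in\mathfrak a$. By (a) and (1), its zero set on $G/K$ is $\Sigma$. The element $x^2\in\operatorname{Lie}T$ acts diagonalizably on $A$ and on $\mathfrak g$. Its centralizer in $\mathfrak g$ is $\operatorname{Lie}T\oplus\mathfrak a$, which lies in every $\operatorname{Ad}(w)\mathfrak k$. So $x^2$, and therefore $x$, is invertible on each tangent space $\mathfrak g/\operatorname{Ad}(w)\mathfrak k$.

For $\varphi\in A^K$, part (b) and Lemma 5 give $\varphi-\varphi(1)\in xA$. Integrating gives (MV). $\square$

Propositions 3 and 6 prove Theorem 2(2).

### 4.4. Proof of Theorem 2(1)

Let $S$ be a Sylow subgroup and $K=N_G(S)$. We use induction on the total dimension of $\mathfrak g$.

Let $\mathfrak n=\bigoplus_i\mathfrak{psq}(n_i)$ be the sum of all ideals of $\mathfrak g/Z(\mathfrak g)$ isomorphic to some $\mathfrak{psq}(n)$ with $n\ge3$. If $\mathfrak n=0$, the result follows from (F5) and Theorem 1.

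Otherwise, the adjoint action gives a homomorphism $\rho:G\to\operatorname{Aut}(\mathfrak n)$, and
$$
\prod_iPSQ(n_i)\subset\rho(G^\circ)\subset\operatorname{Aut}(\mathfrak n)^\circ=\prod_iPQ(n_i).
$$
Let $\widetilde G$ be the preimage of $\rho(G^\circ)$ in $\prod Q(n_i)$. Proposition 6 applies to $\widetilde G$. Put
$$
H=\rho^{-1}(\rho(K)).
$$
This group is quasireductive, being an extension of $\rho(K)$ by the normal subgroup $\ker\rho$ of $G$. It contains $S$, so it is splitting in $G$.

*The pair $(G,H)$ satisfies (MV).* By (F3) and (F4), all $G_0$-conjugates of $S$ are Sylow subgroups of $G^\circ$, so they are conjugate under $G_0^\circ$. The Frattini argument gives $G=G^\circ K$. Consequently
$$
G/H=\rho(G)/\rho(K)=\widetilde G/\widetilde K,
$$
where $\widetilde K$ is the preimage of $\rho(K)\cap\rho(G^\circ)$ in $\widetilde G$. The group $\widetilde K$ is quasireductive and the integral on $G/H$ is $\widetilde G$-invariant, so $\widetilde K$ is splitting in $\widetilde G$. Every $H$-invariant function on $G/H$ is $\widetilde K$-invariant. Proposition 6 now gives (MV) for $(G,H)$.

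*We have $\dim\mathfrak h<\dim\mathfrak g$.* Otherwise $H\supset G^\circ$, so $\rho(S)$ is normal in $\rho(G^\circ)$. It is also splitting there, by (F3). Its preimage in $\widetilde G$ is then normal and splitting, so it contains the diagonal torus by Proposition 6. Thus $\operatorname{Lie}\rho(S)$ meets the simple superalgebra $\mathfrak{psq}(n_1)$ in a nonzero ideal, and therefore contains it. This contradicts (F4).

By (F3), $S$ is a Sylow subgroup of $H$, and clearly $K=N_H(S)$. In
$$
\overline{\operatorname{Rep}G}\longrightarrow
\overline{\operatorname{Rep}H}\longrightarrow
\overline{\operatorname{Rep}K},
$$
the first functor exists and is fully faithful by Proposition 3, and the second by induction. Their composite is $F$. $\square$
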